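\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
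\newcommand{\cY}{\mathcal{Y}}
\newcommand{\T}{\,{}^t\!}

\title[SLP beyond commutative parabolic type]
{The Strong Lefschetz Property for Relative Invariants
beyond Commutative Parabolic Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the reduced irreducible regular prehomogeneous vector spaces
for which every power of the basic relative invariant generates a
Gorenstein algebra with the strong Lefschetz property.
Besides the invariants of commutative parabolic type, treated by Nagaoka
and Wachi, exactly the Freudenthal quartics occur.
For eight spaces the property fails for every power.
\end{abstract}

\maketitle

\section{Introduction}
Let $V$ be a finite-dimensional complex vector space.
The symmetric algebra $R=\Sym(V)$ acts on $\CC[V]$ by differentiation.
A nonzero form $F\in\CC[V]$ determines the graded Artinian Gorenstein algebra
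\[
A(F)=R/\Ann_R(F),\qquad \Ann_R(F)=\{P\in R\mid P(F)=0\},
\]
which is said to be generated by $F$ (see \cite{HMMNWW}).

\begin{definition}[Strong Lefschetz property]
Let $c=\deg F$. We call $L\in V$ a {\em Lefschetz element} of $A=A(F)$ if
multiplication by $L^{c-2k}$ maps $A_k$ isomorphically onto $A_{c-k}$ for
all $k\le c/2$. If there is such an element, $A$ has the
{\em strong Lefschetz property} (SLP).
\end{definition}

Maeno--Watanabe \cite{MW} showed that the SLP is equivalent to the
nonvanishing of all higher Hessians of $F$.
The ordinary Hessian governs only the case $k=1$. That case was settled for
Kirchhoff polynomials by Nagaoka--Yazawa \cite{NY}, and for matroids by
Murai--Nagaoka--Yazawa \cite{MNY}.
Gondim \cite{Go} constructed forms with a vanishing higher Hessian.

The basic relative invariant $f$ of an irreducible regular prehomogeneous
vector space has nonzero Hessian by definition, so one may ask whether
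$A(f^s)$ always has the SLP.
Nagaoka--Wachi \cite{NW} proved this for all $s\ge1$ when the space is of
commutative parabolic type, by letting a simple Lie algebra act on $A(f^s)$.
Xie \cite{Xie} has since treated the symmetric determinant in odd
characteristic. We know of no earlier result on the higher Hessians of the
other relative invariants.

In this paper we go through all 29 types of reduced irreducible regular
prehomogeneous vector spaces of Sato--Kimura \cite{SK}.
We prove the SLP for every power of every Freudenthal quartic.
This family contains the discriminant of binary cubics, the
$2\times2\times2$ hyperdeterminant and the quartic invariant of $E_7$.
We then prove that the theorem of \cite{NW} extends to no other invariant
in the list. In particular, regularity does not imply the SLP, even for
$s=1$.

Section~\ref{sec:pv} divides the list of Sato--Kimura into four classes.
The main theorem is stated in Section~\ref{sec:main}, and
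Section~\ref{sec:proof} contains its proof.

\section{Irreducible regular prehomogeneous vector spaces}
\label{sec:pv}

\begin{definition}[Regular prehomogeneous vector space]
An irreducible representation $V$ of a connected reductive group $G$ is
{\em prehomogeneous} if it has an open orbit $\Omega$.
It is {\em regular} if it has a relative invariant with nonzero Hessian.
In that case $\Omega=\{f\ne0\}$ for an irreducible form $f$, the
{\em basic relative invariant}.
It is {\em reduced} if no castling transform lowers its dimension.
\end{definition}

The reduced irreducible regular spaces are listed as (1)--(29) in
\cite[\S7]{SK}, together with $\deg f$ and the generic stabilizers.
We keep this numbering. Only the pair $(V,f)$ matters for the SLP.
\medskip

\paragraph{\bf Class I}
Here $f$ is a determinant, a symmetric determinant, a Pfaffian, a quadric
or the cubic invariant of $E_6$. These are the invariants of commutative
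parabolic type. They occur in (1), (2), (3), (16), (19), (25), (27), and in
(13) and (15) with $m=1$.
\medskip

\paragraph{\bf Class II}
Let $J$ be one of the complex cubic Jordan algebras
\[
\CC,\qquad \CC\oplus(\text{a quadratic space}),\qquad
H_3(\mathbb{K})\quad(\dim\mathbb{K}=1,2,4,8).
\]
Write $N$ for its cubic norm, $(\,,)$ for its trace form, $B^\#$ for the
gradient of $N$, and $B\times B'=(B+B')^\#-B^\#-B'^\#$.
The {\em Freudenthal quartic} on $V=\CC\oplus J\oplus J\oplus\CC$ is
\[
f(a,B,C,d)=(ad-(B,C))^2+4aN(C)+4dN(B)-4(B^\#,C^\#).
\]
We need the following standard facts (see \cite{Kr,LM}).
The space $J$ has an orthonormal basis $e_1,\dots,e_r$ for which the
numbers $n_{\nu\mu\rho}=(e_\nu\times e_\mu,e_\rho)$ are real and totally
symmetric. If $x\times J=0$, then $x=0$. For $x\in J$ the linear map
\begin{equation}\label{eq:inf}
(a,B,C,d)\longmapsto(0,\;ax,\;x\times B,\;(x,C))
\end{equation}
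lies in the Lie algebra of the stabilizer of $f$.

Freudenthal quartics occur in (4), (5), (14), (17), (22), (23), (26), (29),
and in (15) with $m=2$. They are the irreducible quartic invariants attached
to the parabolic subalgebras with Heisenberg nilpotent radical.
\medskip

\paragraph{\bf Classes III and IV}
The remaining spaces are listed in Table~\ref{tbl}.

\begin{table}[ht]
\small
\begin{tabular}{cclllc}
\toprule
Class & No. & $G$ & $V$ & $\deg f$ & $s_0$\\
\midrule
III & (6) & $GL_7$ & $\Lambda^3\CC^7$ & $7$ & $2$\\
 & (13) & $Sp_{2n}\times GL_{2m}$, $n\ge2m\ge4$ & $\CC^{2n}\otimes\CC^{2m}$ & $2m$ & $2m-1$\\
 & (15) & $SO_n\times GL_m$, $n\ge2m\ge6$ & $\CC^n\otimes\CC^m$ & $2m$ & $\lceil m/2\rceil$\\
 & (18) & $Spin_7\times GL_3$ & $\CC^8\otimes\CC^3$ & $6$ & $2$\\
 & (20) & $Spin_{10}\times GL_2$ & $\CC^{16}\otimes\CC^2$ & $4$ & $3$\\
 & (24) & $Spin_{14}\times GL_1$ & $\CC^{64}$ & $8$ & $2$\\
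\midrule
IV & (7) & $GL_8$ & $\Lambda^3\CC^8$ & $16$ &\\
 & (8) & $SL_3\times GL_2$ & $\Sym^2\CC^3\otimes\CC^2$ & $12$ &\\
 & (9) & $SL_6\times GL_2$ & $\Lambda^2\CC^6\otimes\CC^2$ & $12$ &\\
 & (10) & $SL_5\times GL_3$ & $\Lambda^2\CC^5\otimes\CC^3$ & $15$ &\\
 & (11) & $SL_5\times GL_4$ & $\Lambda^2\CC^5\otimes\CC^4$ & $40$ &\\
 & (12) & $SL_3\times SL_3\times GL_2$ & $\CC^3\otimes\CC^3\otimes\CC^2$ & $12$ &\\
 & (21) & $Spin_{10}\times GL_3$ & $\CC^{16}\otimes\CC^3$ & $12$ &\\
 & (28) & $E_6\times GL_2$ & $\CC^{27}\otimes\CC^2$ & $12$ &\\
\bottomrule
\end{tabular}
\medskip
\caption{The spaces of classes III and IV}
\label{tbl}
\end{table}

\section{Main theorem}
\label{sec:main}

\begin{theorem}\label{thm:main}
Let $f$ be the basic relative invariant of a reduced irreducible regular
prehomogeneous vector space $V$.
Then $A(f^s)$ has the strong Lefschetz property for every $s\ge1$ if and
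only if $V$ is in class I or II. More precisely:
\begin{enumerate}[\rm(1)]
\item In classes I and II, for every $s\ge1$, an element $L\in V$ is a
Lefschetz element of $A(f^s)$ if and only if $f(L)\ne0$.
\item In class II, $\Ann_R(f^s)$ has no nonzero element of degree at most
$2s$. Thus
\[
\dim A(f^s)_k=\dim A(f^s)_{4s-k}=\tbinom{\dim V+k-1}{k}
\qquad(0\le k\le 2s).
\]
\item In class III, the SLP fails for the exponent $s=s_0$ of
Table~\ref{tbl}.
\item In class IV, the SLP fails for every $s\ge1$.
\end{enumerate}
\end{theorem}

Part (1) for class I is the main theorem of \cite{NW}, which we quote.

\begin{example}[Hyperdeterminants]
The $2\times2\times2$ hyperdeterminant is the Freudenthal quartic of
$J=\CC^3$, so all of its powers give algebras with the SLP.

The $2\times3\times3$ hyperdeterminant $f=\disc\det(xA+yB)$ is no.~(12).
Let $A'$ and $B'$ be obtained from the $3\times 3$ matrices $A$ and $B$ by
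deleting the first row and column. Then
\[
\partial^4f/\partial A_{11}^4=24\,(\det B')^2\,\disc\det(xA'+yB').
\]
This is homogeneous of degree six in $B'$. It therefore vanishes to order
at least six at $A=1_3$, $B=E_{12}+E_{21}$, which is a point of $\Omega$.
By Lemma~\ref{lem:order} below, $A(f)$ does not have the SLP.
\end{example}

\begin{remark}[What is not decided]
In class III we do not determine the full set of exponents for which the
SLP fails. We also do not treat spaces that are not reduced.
\end{remark}

\section{Proof of the main theorem}
\label{sec:proof}
Throughout, $F=f^s$. The set of Lefschetz elements is open and $G$-stable,
and it lies in $\Omega$ because $L^{\deg F}(F)=(\deg F)!\,F(L)$.
Hence it is either empty or equal to $\Omega$.

\subsection{A self-adjoint operator for class II}
Let $f$ be a Freudenthal quartic and put $M=2s$. Take the basis
\[
\alpha=(1,0,0,0),\quad b_\nu=(0,e_\nu,0,0),\quad
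c_\nu=(0,0,e_\nu,0),\quad \delta=(0,0,0,1)
\]
of $V$. Put $S=\CC[\alpha,\delta]$. Let $\cP_{ij}$ be the space of
polynomials in the $b_\nu$ and $c_\nu$ of degree $i$ in $b$ and degree $j$
in $c$. It is zero if $i<0$ or $j<0$. Set
\[
\cF_l=\bigoplus_{i+j\le l}S\,\cP_{ij}.
\]
Give $\alpha,b_\nu,c_\nu,\delta$ the bidegrees $(2,-1)$, $(1,0)$, $(0,1)$,
$(-1,2)$. The component of $R$ of bidegree $(i,j)$ is
\[
R^{ij}=\bigoplus_{x,y\ge0}\alpha^x\delta^y\,\cP_{i-2x+y,\;j+x-2y}\subset R_{i+j}.
\]
We call the projection $R^{ij}\to\cP_{ij}$ the {\em leading term}.

Let $\int P=P(F)$ for $P\in R_{2M}$, let $\int$ be zero in all other
degrees, and put $\langle P,Q\rangle=\int PQ$.
The formula for $f$ shows that $\int$ vanishes outside $R^{MM}$, and that
$\int(\alpha\delta)^M\ne0$.
Everything is symmetric under the exchange
$\alpha\leftrightarrow\delta$, $b_\nu\leftrightarrow c_\nu$.

The map \eqref{eq:inf} with $x=e_\nu$ induces the derivation
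\[
E_\nu=b_\nu\partial_\alpha+E^\circ_\nu+\delta\,\partial_{c_\nu},
\qquad
E^\circ_\nu=\sum_{\mu,\rho}n_{\nu\mu\rho}\,c_\rho\,\partial_{b_\mu}
\]
of $R$, of bidegree $(-1,1)$. Let $E_\nu^*$ be its image under the exchange.
Since $F$ is invariant,
\[
\textstyle\int E_\nu P=\int E_\nu^*P=0\qquad(P\in R).
\]
Put $D_b=\sum_\nu E^\circ_\nu\partial_{b_\nu}$, and let $D_c$ be its image
under the exchange. Then
\begin{equation}\label{eq:Db}
[D_b,b_\nu]=2E^\circ_\nu,\qquad [D_b,E^\circ_\nu]=0.
\end{equation}
Let $\theta_\alpha,\theta_b,\theta_c,\theta_\delta$ be the degree operators
of the four groups of variables. Define
\begin{gather*}
\lambda(i,j)=(M+1)(i+j)-\tfrac23(i^2+ij+j^2),\\
D=\lambda(\theta_b,\theta_c)+D_0,\qquad
D_0=\alpha D_b+\delta D_c+2\alpha\delta\sum_\nu\partial_{b_\nu}\partial_{c_\nu}.
\end{gather*}
The operator $D$ is $S$-linear and preserves each $R^{ij}$, and
$D_0\cF_l\subset\cF_{l-1}$.
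It is modelled on Koornwinder's operator for orthogonal polynomials on the
deltoid \cite{Ko} (see also \cite{BOZ}), which corresponds to $J=\CC$.

If $(i',j')=(i-2x+y,\,j+x-2y)$, then
\begin{equation}\label{eq:diff}
\lambda(i,j)-\lambda(i',j')=x(M+1-i-i')+y(M+1-j-j').
\end{equation}
Since $M$ is even, $3\lambda(i,j)\equiv i+j\pmod 2$. Hence
\begin{equation}\label{eq:parity}
\lambda(i,j)\ne\lambda(i',j')\quad\text{whenever $i+j-i'-j'$ is odd.}
\end{equation}

\begin{lemma}[Properties of $D$]\label{lem:D}
The operator $D$ is self-adjoint for $\langle\,,\rangle$.
If $u\in R^{i-1,j}$ and $Du=\lambda(i-1,j)u$, then
\begin{equation}\label{eq:comm}
(D-\lambda(i,j))\,b_\nu u=2\alpha E_\nu u.
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be monomials of degrees $(x,i,j,y)$ and $(x',i',j',y')$ in
$(\alpha,b,c,\delta)$. Expanding
\[
\int\sum_\nu\bigl(E_\nu(\alpha P\,\partial_{b_\nu}Q)
+E^*_\nu(\delta P\,\partial_{c_\nu}Q)\bigr)=0
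\]
gives
\[
\langle P,D_0Q\rangle+\bigl((x+x'+1)i'+(y+y'+1)j'\bigr)\langle P,Q\rangle
+\Gamma(P,Q)=0.
\]
Here $\Gamma$ collects the terms in which both $P$ and $Q$ are
differentiated in $b$ or $c$. It is symmetric, because $n_{\nu\mu\rho}$ is.
If $\langle P,Q\rangle\ne0$, then $PQ\in R^{MM}$, so
\[
x+x'=M-\tfrac13\bigl(2(i+i')+j+j'\bigr),\qquad
y+y'=M-\tfrac13\bigl(i+i'+2(j+j')\bigr).
\]
Interchanging $P$ and $Q$ and subtracting, we obtain
\[
\langle P,D_0Q\rangle-\langle D_0P,Q\rangle
+(\lambda(i',j')-\lambda(i,j))\langle P,Q\rangle=0.
\]
This is the first assertion.

By \eqref{eq:Db},
\[
[D,b_\nu]=2\alpha E_\nu+b_\nu\bigl(\lambda(\theta_b+1,\theta_c)
-\lambda(\theta_b,\theta_c)-2\theta_\alpha\bigr).
\]
On $R^{i-1,j}$ the operator in parentheses is the scalar
$\lambda(i,j)-\lambda(i-1,j)$. This gives \eqref{eq:comm}.
\end{proof}

\subsection{An orthogonal decomposition for class II}
Put
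\[
U_{ij}=R^{ij}\cap\cF_{i+j-1}^\perp .
\]
Since $\cF_{i+j-1}$ is an $S$-module, $SU_{ij}$ is orthogonal to it.
For $u\in U_{ij}$, $u'\in U_{ji}$ and $l=i+j\le M$, put
$\beta(u,u')=\int(\alpha\delta)^{M-l}uu'$.
Comparing bidegrees gives
\begin{equation}\label{eq:beta}
\textstyle\int\sigma uu'=
\bigl(\text{coefficient of $(\alpha\delta)^{M-l}$ in $\sigma$}\bigr)\,\beta(u,u')
\qquad(\sigma\in S).
\end{equation}

\begin{proposition}[Orthogonal decomposition]\label{prop:dec}
Let $0\le l\le M$ and $i+j=l$.
\begin{enumerate}[\rm(a)]
\item The leading term maps $U_{ij}$ bijectively onto $\cP_{ij}$, and $D$
acts on $U_{ij}$ by $\lambda(i,j)$.
\item If $i'+j'=l$ and $(i',j')\ne(j,i)$, then $SU_{ij}\perp SU_{i'j'}$.
\item The pairing $\beta$ between $U_{ij}$ and $U_{ji}$ is perfect.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $l$; the case $l=0$ is clear. Let $l\ge1$.
By induction,
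\[
\cF_{l-1}=\bigoplus_{i'+j'<l}S\otimes U_{i'j'} .
\]
An element of degree at most $M$ in $S\otimes U_{i'j'}$ involves only
monomials of $S$ that divide $(\alpha\delta)^{M-i'-j'}$.
So (b), (c) and \eqref{eq:beta} show that $\cF_{l-1}\cap\cF_{l-1}^\perp$ has
no nonzero element of degree at most $M$.

(a) By what we have just seen, $U_{ij}\cap\cF_{l-1}=0$, so the leading term
is injective on $U_{ij}$. By Lemma~\ref{lem:D}, $D$ preserves $U_{ij}$.
Therefore $(D-\lambda(i,j))U_{ij}\subset U_{ij}\cap\cF_{l-1}=0$.

For surjectivity we may assume $i\ge1$, by symmetry.
Let $u\in U_{i-1,j}$ and put
\[
P=(D-\lambda(i-2,j+1))\,(D-\lambda(i-1,j-1))\,b_\nu u .
\]
By \eqref{eq:diff}, the leading term of $P$ is that of $b_\nu u$ multiplied
by $2(M+3-2i)(M+2-l)$, which is nonzero.
So it suffices to show that $\langle P,u'\rangle=0$ for all
$u'\in SU_{i'j'}$ with $i'+j'<l$.
Since $D$ is self-adjoint and $\lambda$ is symmetric, this holds when
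$(i',j')$ is $(j+1,i-2)$ or $(j-1,i-1)$.
In every other case we show that $\langle b_\nu u,u'\rangle=0$.

If $i'+j'\le l-2$, then $b_\nu u'\in SU_{i'+1,j'}+\cF_{l-2}$.
This space is orthogonal to $u$, because $(i'+1,j')\ne(j,i-1)$.

If $i'+j'=l-1$, then \eqref{eq:comm} gives
\[
(\lambda(i',j')-\lambda(i,j))\langle b_\nu u,u'\rangle
=2\langle\alpha E_\nu u,u'\rangle .
\]
The right side is zero, because $E_\nu u\in U_{i-2,j+1}+\cF_{l-2}$ and
$(i',j')\ne(j+1,i-2)$. The factor on the left is nonzero by
\eqref{eq:parity}.

(b) Let $u'\in U_{i'j'}$. We first claim that
\begin{equation}\label{eq:pieri}
E_\nu u'\in U_{i'-1,j'+1}+\delta\,U_{i',j'-1}+\cF_{l-2}.
\end{equation}
By bidegree, the only other possible component lies in
$\alpha U_{i'-3,j'+2}$. To exclude it we compute modulo $\delta$.
Write $u'\equiv m_0+\alpha m_1+\alpha^2m_2+\cdots$ with $m_t\in\CC[b,c]$,
and put $\epsilon=M+3-2i'$. By (a) and \eqref{eq:diff},
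\[
D_bm_0=\epsilon\, m_1,\qquad D_bm_1=2(\epsilon+2)\,m_2 .
\]
We have $E_\nu u'\equiv p_0+\alpha p_1+\cdots$, where
\[
p_0=E^\circ_\nu m_0+b_\nu m_1,\qquad p_1=E_\nu^\circ m_1+2b_\nu m_2 .
\]
By \eqref{eq:Db}, $D_bp_0=(\epsilon+2)p_1$.
The element of $U_{i'-1,j'+1}$ with leading term $p_0$ satisfies the same
equation, and $\epsilon+2$ is odd.
So its coefficient of $\alpha$ is also $p_1$. This proves \eqref{eq:pieri}.

Now we may assume $i\ge1$. For $u\in U_{i-1,j}$ and $x,y\ge0$,
\begin{align*}
0&=\int E_\nu(\alpha^{x+1}\delta^yuu')\\
&=(x+1)\int\alpha^x\delta^y\,b_\nu u\,u'
+\int\alpha^{x+1}\delta^y\bigl((E_\nu u)u'+uE_\nu u'\bigr).
\end{align*}
The term with $E_\nu u\in\cF_{l-1}$ vanishes.
The term with $E_\nu u'$ vanishes by \eqref{eq:pieri}, because
$(i',j'-1)\ne(j,i-1)$. So $u'$ is orthogonal to $Sb_\nu u$.
The elements $b_\nu u$ span $U_{ij}$ modulo $\cF_{l-1}$, and (b) follows.

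(c) By (b) and \eqref{eq:beta}, it suffices to show that
$K=R_l\cap\cF_l^\perp$ is zero.
The space $K$ is the sum of its intersections with the $U_{ij}$.
The product of the operators $D-\lambda(i',j')$, taken over $i',j'\ge0$ with
$i'+j'=l+1$, maps $\cF_{l+1}$ into $\cF_l$.
It is invertible on $K$ by \eqref{eq:parity}. Hence $K\perp\cF_{l+1}$.
Since $E^*_\nu\cF_l\subset\cF_{l+1}$, it follows that $E_\nu^*K\subset K$.

Suppose $K\ne0$, and take $0\ne P\in K\cap U_{ij}$ with $i$ maximal.
Then $E^*_\nu P=0$ for all $\nu$.
Let $(\,|\,)$ be the Hermitian inner product on $R$ for which each variable
is adjoint to its partial derivative. Then $E_\nu^*$ is adjoint to $E_\nu$.
We have
\begin{gather*}
D=\lambda(\theta_b,\theta_c)
+\sum_\nu\bigl(\alpha\partial_{b_\nu}E_\nu+\delta\partial_{c_\nu}E_\nu^*\bigr)
-\theta_\alpha(\theta_b+r)-\theta_\delta(\theta_c+r),\\
\sum_\nu(\alpha\partial_{b_\nu}E_\nu P\,|\,P)
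=\sum_\nu(P\,|\,[E_\nu^*,b_\nu\partial_\alpha]P)
=(P\,|\,(r\theta_\alpha-\theta_b)P).
\end{gather*}
Together with $DP=\lambda(i,j)P$, these give $(HP\,|\,P)=0$, where
\[
H=\lambda(i,j)-\lambda(\theta_b,\theta_c)+\theta_b+\theta_\alpha\theta_b
+\theta_\delta(\theta_c+r).
\]
By \eqref{eq:diff}, $H$ acts on the summand $\alpha^x\delta^y\cP_{i'j'}$ of
$R^{ij}$ by
\[
x(M+1-i)+y(M+1-j+r)+i'.
\]
This is positive unless $x=y=i'=0$. So $P$ is a polynomial in the $c_\nu$
alone. The equations $E_\nu^*P=0$ now read
$\sum_\rho n_{\nu\mu\rho}\partial_{c_\rho}P=0$ for all $\nu,\mu$.
Since $x\times J=0$ forces $x=0$, the polynomial $P$ is constant.
This contradicts $l\ge1$.
\end{proof}

\subsection{Obstructions to the strong Lefschetz property}
The first lemma is one direction of the criterion of \cite{MW}, restated in
terms of orders of vanishing.

\begin{lemma}[Order of vanishing]\label{lem:order}
Suppose that $A(F)$ has the SLP. If $P\in R_k$ and $P(F)\ne0$, then $P(F)$
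vanishes to order at most $k$ at every $L\in\Omega$.
\end{lemma}

\begin{proof}
Suppose the order exceeds $k$. Then $\deg F>2k$, and $(QP)(F)$ vanishes at
$L$ for all $Q\in R_k$. This means that $L^{\deg F-2k}P$ is zero in $A(F)$,
although $P$ is not. But $L$ is a Lefschetz element.
\end{proof}

Let $\mathfrak g$ be the Lie algebra of $G$.

\begin{lemma}[Leading coefficients]\label{lem:lead}
Suppose that $h\in\mathfrak g$ has eigenspace decomposition
$V=V_2\oplus V_1\oplus V_0\oplus V_{-1}$, with $V_2=\CC v$ and
$\mathfrak gv=V_2\oplus V_1$.
Put $\kappa=\deg f\cdot\tr_V(h)/\dim V$, and let $d$ be maximal with
$v^d(f)\ne0$.

Then $v^d(f)$ is a polynomial on $V_0\oplus V_{-1}$ that is homogeneous of
degree $2d-\kappa$ in $V_{-1}$.
If $d>\kappa$ and some point of $\Omega$ has zero component in $V_{-1}$,
then $A(f^s)$ fails the SLP for every $s\ge1$.
\end{lemma}

\begin{proof}
We have $(gv)^{d+1}(f)=0$ for all $g\in G$. Differentiating in $g$ shows
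that $v^d(f)$ is constant along $\mathfrak gv$.
The group $G$ acts as the product of a semisimple group and the scalars, so
$f(e^{th}x)=e^{\kappa t}f(x)$.
Thus $v^d(f)$ has weight $\kappa-2d$, which gives the first assertion.

The derivative $v^{ds}(f^s)$ is a nonzero multiple of $(v^d(f))^s$.
At the given point it vanishes to order at least $s(2d-\kappa)>ds$.
Apply Lemma~\ref{lem:order}.
\end{proof}

\begin{lemma}[Extreme weights]\label{lem:top}
Let $\gamma$ be a one-parameter subgroup of $G$ that fixes $L\in\Omega$.
Suppose its extreme weights on $V$ are $\pm\mu$ with $\mu>0$, and let
$V_\pm$ be their weight spaces.
Let $\Phi_k$ be the part of bidegree $(k,k)$ of the function $F(L+u+w)$ on
$V_+\times V_-$, and put
\[
\ker\Phi_k=\{P\in\Sym^kV_+\mid P(\Phi_k)=0\}.
\]
If $A(F)$ has the SLP, then $\ker\Phi_k$ is stable under the centralizer of
$\gamma$.
\end{lemma}

\begin{proof}
For $P\in\Sym^kV_+$, the function $P(F)$ has weight $-k\mu$.
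So its Taylor expansion at $L$ has no terms of degree less than $k$, and its
term of degree $k$ is $P(\Phi_k)$.
Lemma~\ref{lem:order} gives $\ker\Phi_k=\Ann_R(F)\cap\Sym^kV_+$, and
$\Ann_R(F)$ is $G$-stable.
\end{proof}

\subsection{The spaces of class IV}
\label{subsec:IV}
We verify the hypotheses of Lemma~\ref{lem:lead}, with $v$ a highest weight
vector.

For (7), let $h$ act on $e_i\wedge e_j\wedge e_k$ by the number of indices
in $\{1,2,3\}$, minus one.

In the other cases $V=U\otimes\CC^m$, and we write its points as
$(X_1,\dots,X_m)$. The space $U$ has a standard grading
$U_1\oplus U_0\oplus U_{-1}$, in which $U_1$ is the highest weight line and
$U_1\oplus U_0$ is the tangent space to its orbit.
For (8), (12), (9) and (28) we have $U=H_3(\mathbb K)$ with
$a=\dim\mathbb K=1,2,4,8$, and the grading is the Peirce decomposition.
We give $\CC^m$ the weights $1,0,\dots,0$.
Then the $V_{-1}$-component of a point vanishes exactly when
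$X_2,\dots,X_m\in U_1\oplus U_0$. The numerical data are as follows.
\[
\begin{array}{c|ccccc}
 & (7) & (8),(12),(9),(28) & (10) & (11) & (21)\\ \hline
\dim V_1 & 15 & 2a+1 & 8 & 9 & 12\\
\dim V_{-1} & 10 & a+2 & 6 & 9 & 10\\
\kappa & 2&2&2&2&1
\end{array}
\]

To bound $d$ from below, note that $f$ has degree at most $d$ along every
vector of $Gv$. Also, $f$ is homogeneous of degree $(\deg f)/m$ in $X_1$.
So if $X_1$ is a sum of $p$ highest weight vectors of $U$ at some point of
$\Omega$, then $pd\ge(\deg f)/m$.
\medskip

\paragraph{\bf No.~(7)}
The $3$-form $\tr(x[y,z])$ on $\mathfrak{sl}_3$ lies in $\Omega$, since its
stabilizer has dimension $8$.
In a Chevalley basis it is a sum of five decomposable forms, so $5d\ge16$.
It vanishes on a Borel subalgebra, which has dimension $5$.
So a translate of it has zero $V_{-1}$-component.
\medskip

\paragraph{\bf Nos.~(8), (9), (12), (28)}
Every pencil in $H_3(\mathbb K)$ contains a nonzero member of rank at most
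$2$. Taking it as $X_1$ gives $2d\ge6$.
Taking it as $X_2$, we can move it into $U_1\oplus U_0$. Indeed, that space
contains elements of ranks $1$ and $2$, and the elements of each of these
ranks form one orbit.
\medskip

\paragraph{\bf Nos.~(10), (11)}
Every $2$-form on $\CC^5$ is a sum of two decomposable forms, so $2d\ge5$.
It remains to find $m-1$ independent forms, in a general $m$-dimensional
space of $2$-forms, that vanish on a common $3$-dimensional subspace.

Let $m=4$. A general $\PP^3$ meets $\Gr(2,5)\subset\PP^9$ in five points.
Choose three of them. The Grassmannian is cut out by quadrics and the
intersection contains no line. So the three forms are independent, and their
supports are pairwise transversal $2$-planes in $(\CC^5)^*$.
Hence there is a relation $p_1+p_2+p_3=0$, where $p_i$ is a nonzero vector
in the $i$th support. The three forms can be written as $p_i\wedge q_i$, and
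they vanish on $\ker p_1\cap\ker p_2$.

For $m=3$, embed the given space in a general $4$-dimensional one, and
intersect it with the span of these three forms.
\medskip

\paragraph{\bf No.~(21)}
Here $U=\Lambda^0\CC^5\oplus\Lambda^2\CC^5\oplus\Lambda^4\CC^5$.
A general element of $U$ is a sum of two pure spinors, so $2d\ge4$.

For a pure spinor $e$, let $T_e$ be the corresponding translate of
$U_1\oplus U_0$. The pairs $([e],Y)$, with $Y$ a $2$-plane in $T_e$, form an
irreducible projective variety of dimension $10+18=28$.
The equivariant quadratic map $U\to\CC^{10}$ sends $T_e$ into the maximal
isotropic subspace attached to $e$. On $\Lambda^2\CC^5$ it is
$b\mapsto b\wedge b$.

The image of the plane
$Y=\langle e_1\wedge e_2+e_3\wedge e_4,\ e_1\wedge e_3+e_2\wedge e_5\rangle$
spans a $3$-dimensional isotropic subspace.
The maximal isotropic subspaces of one family that contain it form a
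$\PP^1$. So the fibre over this $Y$ has dimension at most one.

Therefore the planes lying in some $T_e$ form a closed subset of codimension
at most one in the $28$-dimensional variety $\Gr(2,U)$.
Every divisor of a Grassmannian is ample. So this subset meets $\Gr(2,Y')$
for every $3$-plane $Y'\subset U$. Taking $Y'=\langle X_1,X_2,X_3\rangle$
for a point of $\Omega$ gives the required point.

\subsection{The spaces of class III}
\label{subsec:III}
We show in each case that $A(f^{s_0})$ fails the SLP.
\medskip

\paragraph{\bf Nos.~(15), (18)}
Here $f=\det(\T XX)$, and (18) has the same invariant as (15) with
$(n,m)=(8,3)$. Let $L\colon\CC^m\to\CC^n$ be an isometric embedding.
Choose dual isotropic subspaces $W$ and $W^*$ of dimension $e$ that are
orthogonal to the image of $L$, with $e=1$ for odd $m$ and $e=2$ for even
$m$. Let $\gamma$ act on them with weights $\pm1$.
Then $V_+=W\otimes\CC^m$, the centralizer of $\gamma$ contains $GL_m$, and
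\begin{equation}\label{eq:gram}
f(L+u+w)=\det\Bigl(1+\sum_{i=1}^e(u_i\T w_i+w_i\T u_i)\Bigr)
\qquad(u_i,w_i\in\CC^m).
\end{equation}

On $(\CC^m)^{\otimes k}$, let $\Sigma$ be the sum of the transpositions, and
let $\Sigma'$ be the sum of the $3$-cycles.
Let $T$ be the sum over $i<j$ of the operators that contract the factors
$i,j$ and reinsert the quadratic form.
Put $t=2s$ and expand $\exp(s\tr\log(\cdot))$.
Up to a nonzero constant, $\Phi_k$ is given by the identity on
$W^{\otimes k}$ tensored with the operator
\begin{align*}
\Psi_2&=t\,(t-\Sigma-T),\\
\Psi_3&=t\,\bigl(t^2-t(\Sigma+T)+\Sigma'+T^2-mT\bigr).
\end{align*}
The terms $\Sigma'+T^2-mT$ are the eight terms of the trace of a product of
three matrices $u\T w+w\T u$.

Let $m$ be odd and $t=m+1$. On $\Sym^2\CC^m$, the operator $\Psi_2$ is
$t(t-1)\ne0$ on the traceless tensors. It is $t(t-1-m)=0$ on the quadratic
form.

Let $m$ be even and $t=m$. On tensors of symmetry type $(2,1)$ we have
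$\Sigma=0$ and $\Sigma'=-1$.
On the traceless tensors $T=0$, so $\Psi_3=t(t^2-1)\ne0$.
On their complement $T=m-1$, so $\Psi_3=t(t+1)(t-m)=0$.
Both parts are nonzero since $m\ge4$, and the type $(2,1)$ occurs in
$\Sym^3V_+$ since $e=2$.

In both cases the kernel meets an irreducible $GL_m$-module in a nonzero
proper subspace. So Lemma~\ref{lem:top} applies.
\medskip

\paragraph{\bf No.~(13)}
Here $f$ is the Pfaffian of the symplectic Gram matrix.
Let $L$ be a symplectic embedding, and choose $W$, $W^*$ and $\gamma$ as
above with $e=2$. Let $\omega$ be the symplectic form on the $2m$-dimensional
space containing the $u_i$ and $w_i$. With suitable signs for the $w_i$,
\begin{multline*}
f(L+u+w)=1+\omega(u_1,w_1)+\omega(u_2,w_2)+\omega(u_1,w_1)\omega(u_2,w_2)\\
-\omega(u_1,u_2)\omega(w_1,w_2)-\omega(u_1,w_2)\omega(u_2,w_1).
\end{multline*}
Consider the $GL_{2m}$-irreducible summand
$\Lambda^2W\otimes\Lambda^2\CC^{2m}$ of $\Sym^2V_+$.
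Up to a common nonzero factor, $\Phi_2$ acts by $s(s+1)$ on its primitive
part and by $s(s+1-2m)$ on the invariant bivector.
Lemma~\ref{lem:top} applies with $s=2m-1$.
\medskip

\paragraph{\bf No.~(6)}
Write $\CC^7=\CC^3\oplus\CC^4$, and consider the subspace
$\Lambda^3\CC^3\oplus(\Lambda^2\CC^4\otimes\CC^3)$ of $V$, with coordinates
$(\tau,X)$. It contains the standard $G_2$-form $L=(1,X_0)$, where the
columns of $X_0$ span the self-dual $2$-forms.
By invariance under $GL_3\times GL_4$, the restriction of $f$ to this
subspace is a multiple of $\tau\det(\T XX)$.

Let $\gamma$ be a maximal torus of the subgroup $SL_2\subset SO_4$ that
fixes the self-dual forms. Its extreme weights on $V$ are $\pm2$.
Each $V_\pm$ is $\CC^3$ tensored with an isotropic line of anti-self-dual
forms. So \eqref{eq:gram} holds with $m=3$ and $e=1$, and the centralizer of
$\gamma$ contains $GL_3$. The argument for (15) applies with $s=2$.
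\medskip

For the last two spaces we use the complex octonions $\OO$. Let
$e_0=1,e_1,\dots,e_7$ be the standard basis, $n$ the norm, and
$\langle x,y\rangle=\re(x\bar y)$.
Both half-spin representations of $Spin_{10}$ are realized on $\OO^2$, and
the vector representation consists of the Hermitian $2\times2$ matrices $Z$.
Clifford multiplication is by $Z$ in one direction and by $Z-\tr Z$ in the
other. The equivariant quadratic map is $x\mapsto x\T\bar x$.
See \cite[\S3.3]{Ba}.
\medskip

\paragraph{\bf No.~(20)}
Write a pair of spinors as the columns of
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$.
The basic invariant is the inner product of the two associated vectors:
\[
q=n(a)n(d)+n(b)n(c)-2\langle a\bar c,b\bar d\rangle .
\]
Let
\[
P=\sum_\nu(\partial_{a_\nu}\partial_{d_\nu}-\partial_{b_\nu}\partial_{c_\nu}),
\qquad \pi=\langle a,d\rangle-\langle b,c\rangle .
\]
The identity $\sum_\nu e_\nu xe_\nu=-6\bar x$ gives $P(q)=-8\pi$.
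Writing $q_a,\dots,q_d$ for the gradients, we get
\[
P(q^3)=6q\,g,\qquad g=\langle q_a,q_d\rangle-\langle q_b,q_c\rangle-4q\pi .
\]

Suppose that all four entries lie in $\CC+\CC e_1$, and put $\Delta=ad-bc$.
Then $q=\Delta\bar\Delta$ and
$(q_a,q_b,q_c,q_d)=2\Delta(\bar d,-\bar c,-\bar b,\bar a)$. Hence $g=0$ at
such points.
The polynomial $g$ is $G_2$-invariant. So its terms of degree at most two in
the imaginary parts involve these parts only through their inner products.
Such terms are determined by their restriction to $\CC+\CC e_1$, and
therefore vanish.
Thus $P(q^3)$ vanishes to order at least three at $1_2\in\Omega$.

The operator $P$ lies in the irreducible $G$-module
$\Lambda^2\CC^{16}\otimes\Lambda^2\CC^2$. This module also contains
$P'=\partial_{a_0}\partial_{d_0}-\partial_{b_0}\partial_{c_0}$.
On matrices with scalar entries, $q^3=\Delta^6$ and $P'(\Delta^6)=42\Delta^5$.
So $P'(q^3)\ne0$, and hence $P(q^3)\ne0$. Lemma~\ref{lem:order} applies.
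\medskip

\paragraph{\bf No.~(24)}
We apply Lemma~\ref{lem:top} with $k=3$ and $s=2$, in four steps.
\smallskip

{\em Step 1: the expansion of $\log f$.}
Write $\CC^{14}=W\oplus\CC^{10}\oplus W^*$ with $\dim W=2$, and let $\gamma$
be the centre of $GL(W)$. Its centralizer contains $Spin_{10}$.
Its weight spaces on $V$ are $V_\pm=\OO^2$ and the space $V_0$ of (20).
For $u=(u_1,u_2)\in V_+$ put
\[
Z_1=\begin{pmatrix}0&u_1\\ \bar u_1&0\end{pmatrix},\qquad
Z_2=\begin{pmatrix}0&\bar u_2\\ u_2&0\end{pmatrix}.
\]
The corresponding element $\xi\in W\otimes\CC^{10}\subset\mathfrak{so}_{14}$
kills $V_+$. It maps $v\in V_-$ to $(Z_1v,-Z_2v)\in V_0$, and it maps
$(x,y)\in V_0$ to $Z_1y+Z_2x\in V_+$.

For $L=1_2\in V_0$ we have $\xi L=u$. So $\mathfrak gL$ contains $V_+$, and
likewise $V_-$. It also contains $V_0$, because $q(L)\ne0$.
Hence $L\in\Omega$, and we may normalize $f$ so that $f|_{V_0}=q^2$.
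Applying $e^{-\xi}$ gives
\[
f(L+u+v)=f\bigl((L-\xi v)+\tfrac12\xi^2v+v\bigr).
\]
We use coordinates $w=(w_1,w_2)$ on $V_-$ defined by
$v=(\bar w_2,-\bar w_1)$. Then
\[
L-\xi v=\begin{pmatrix}1+u_1\bar w_1&-\bar u_2\bar w_1\\
-\bar u_1\bar w_2&1+u_2\bar w_2\end{pmatrix},\qquad
\xi^2v=\begin{pmatrix}\bar u_2(\bar u_1\bar w_2)-u_1(u_2\bar w_2)\\
\bar u_1(\bar u_2\bar w_1)-u_2(u_1\bar w_1)\end{pmatrix}.
\]
Up to second order,
\[
\log q\begin{pmatrix}1+a&b\\c&1+d\end{pmatrix}
=2\re(a+d)-\re(a^2+d^2+2bc)+\cdots.
\]
So the term of bidegree $(1,1)$ in $\log f(L+u+v)$ is $4\langle u,w\rangle$.
Substituting $\frac12\xi^2v$ for $u$ in it gives the remaining contribution
to bidegree $(2,2)$. Therefore
\[
\log f(L+u+v)=4\langle u,w\rangle
-2\langle\cK u^{\otimes2},w^{\otimes2}\rangle+\cdots,
\]
where the operator $\cK$ on $\Sym^2V_+$ is defined by
\begin{gather*}
\langle\cK u^{\otimes2},w^{\otimes2}\rangle
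=\re\bigl((u_1\bar w_1)^2+(u_2\bar w_2)^2\bigr)+\Theta,\\
\Theta=2\re\bigl((\bar u_2\bar w_1)(\bar u_1\bar w_2)\bigr)-\langle\xi^2v,w\rangle .
\end{gather*}

{\em Step 2: the operator $\cK$.}
The stabilizer of $L$ contains $SL_2\times G_2$, acting on
$V_+=\CC^2\otimes\OO$. So $\cK$ is given by one operator on $\Sym^2\OO$ and
one on $\Lambda^2\OO$.
Under $Spin_{10}$ we have $\Sym^2V_+=\mathbf{126}\oplus\mathbf{10}$.
Let $\Pi$ be the projection onto $\mathbf{10}$.
It is the orthogonal projection onto the span of the entries of
$u\T\bar u$, since the Lie algebra is closed under transposition.

Setting $u_2=w_2=0$ gives $2\langle u_1,w_1\rangle^2-n(u_1)n(w_1)$.
Hence $\cK=2-8\Pi$ on $\Sym^2\OO$. Consequently
\begin{multline*}
\Theta=4\langle u_1,w_1\rangle\langle u_2,w_2\rangle
-2\langle u_1,u_2\rangle\langle w_1,w_2\rangle\\
+\langle(\cK-2)(u_1\wedge u_2),w_1\wedge w_2\rangle ,
\end{multline*}
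where the $e_\mu\wedge e_\nu$ with $\mu<\nu$ are taken to be orthonormal.

Let $xy=x'y'=x''y''=z$ be the three factorizations, up to sign and order, of
an imaginary basis vector $z$ into imaginary basis vectors.
Take $(u_1,u_2)=(x,y)$. For
$(w_1,w_2)=(1,z)$, $(x,y)$, $(x',y')$, $(x'',y'')$, multiplying out gives
$\Theta=-2,\,6,\,-6,\,-6$ respectively.
The other components vanish by the $(\mathbb Z/2)^3$-grading of $\OO$. Thus
\begin{align*}
(\cK-2)(x\wedge y)&=-2(1\wedge z)+2\,x\wedge y-6\,x'\wedge y'-6\,x''\wedge y'',\\
8\Pi(x\wedge y)&=2\,(1\wedge z+x\wedge y+x'\wedge y'+x''\wedge y'').
\end{align*}
Put $\cE=\cK-2+8\Pi$. Then $\cE$ is zero on $\Sym^2\OO$, and
\begin{equation}\label{eq:E}
\cE=2(1-\sigma)-2\psi\quad\text{on }\im\OO\otimes\im\OO .
\end{equation}
Here $\sigma$ is the transposition. The operator $\psi$ sends $x\otimes y$
to $x'\wedge y'+x''\wedge y''$, where $p\wedge p'=p\otimes p'-p'\otimes p$.
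It is contraction with a $G_2$-invariant alternating $4$-form.
\smallskip

{\em Step 3: two known kernels.}
Put $t=4s$, and allow $s$ to be any complex number.
By Step 1, $\Phi_2$ corresponds to the operator $\frac t2(t-\cK)$, and
$\Phi_3$ corresponds to $\frac t6\cM(t)$, where
\[
\cM(t)=t^2-t\sum_{i<j}\cK_{ij}+\mathcal N
\]
and $\mathcal N$ does not depend on $t$.
Under $Spin_{10}$ we have $\Sym^3V_+=\mathbf{672}\oplus\mathbf{144}$.
The first summand is spanned by the cubes of pure spinors, and the second is
$V_+\cdot\mathbf{10}$. We claim that
\begin{equation}\label{eq:ker}
\cM(4)\,\mathbf{672}=0,\qquad \cM(-6)\,\mathbf{144}=0 .
\end{equation}

For the first equation, apply Lemma~\ref{lem:lead} to
$V=\bigoplus_i\Lambda^{2i}\CC^7$, for which $\kappa=2$.
The polynomial $v^d(f)$ is $SL_7$-invariant. It has degree $2d-2$ in
$\Lambda^6\CC^7$, and hence degree $10-3d$ in $\Lambda^4\CC^7$.
So $d\le3$. The case $d=3$ is impossible, because $\Lambda^4\CC^7$ and
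$\Sym^4(\Lambda^6\CC^7)$ are irreducible and not dual to each other.
Thus the cubes of pure spinors annihilate $f$.

For the second equation, consider the submodule $Y=\Lambda^3\CC^{14}$ of
$R_2$. It contains $\mathbf{10}$. For $P\in Y$,
\[
P(f^s)=sf^{s-2}\bigl(fP(f)+(s-1)P(df)\bigr),
\]
where $P(df)$ is the value of the quadratic form $P$ at the gradient of $f$.
Both $fP(f)$ and $P(df)$ define covariants $V\to Y^*\simeq Y$ of degree $14$.
The second is nonzero, by regularity.

We show that the space of such covariants has dimension at most one.
A homogeneous covariant is determined by its value at $L$.
This value is fixed by the generic stabilizer $G_2\times G_2$, which acts on
$\CC^{14}$ as $\CC^7\oplus\CC^7$ \cite{SK}. So it lies in a $2$-dimensional
space. Let $C_2\ne0$ be the quadratic covariant.
If there were two independent covariants of degree $14$, some combination
$C$ of them would satisfy $C(L)=C_2(L)$.
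Then $C\otimes C=f^3\,C_2\otimes C_2$, which is impossible since $f$ is
irreducible.

It follows that there is a number $s_1$ such that
$P(f^s)=s(s-s_1)f^{s-2}P(df)$ for all $P\in Y$.
In particular, $4s_1-\cK$ vanishes on $\mathbf{10}$.
By Step 2, $\cK=-6$ on $\mathbf{10}\cap(\Sym^2\CC^2\otimes\Sym^2\OO)$, so
$4s_1=-6$. The ideal generated by $Y$ annihilates $f^{s_1}$, and this proves
\eqref{eq:ker}.
\smallskip

{\em Step 4: factorization.}
The operator $\cX=4-8\sum_{i<j}\Pi_{ij}$ commutes with $Spin_{10}$.
It is $4$ on $\mathbf{672}$. It is $-6$ on $\mathbf{144}$, because
$\sum\Pi_{ij}=10/8$ on the trace part of $\Sym^3(\OO\oplus0)$.
So \eqref{eq:ker} says that $\cX^2-(\sum\cK_{ij})\cX+\mathcal N=0$. Hence
\[
\cM(t)=(t-\cY)(t-\cX),\qquad
\cY=\sum_{i<j}\cK_{ij}-\cX=2+\sum_{i<j}\cE_{ij}.
\]

Fix $0\ne x\in\im\OO$. Let $a_i\in(\im\OO)^{\otimes3}$ be the tensor with
$x$ in position $i$ and the quadratic form in the other two positions.
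The differences $a_i-a_j$ span a representation of $\mathfrak S_3$ of type
$(2,1)$. So they give nonzero elements of $\Sym^3(\CC^2\otimes\OO)$.
On these differences $\sum\sigma_{ij}=0$.
The operator $\sum\psi_{ij}$ commutes with $\mathfrak S_3$ and maps each
$a_i$ to an alternating tensor, so it also vanishes on them.
By \eqref{eq:E}, $\cY$ acts on them by $2+6=8$.

Therefore $\cM(8)$ is singular, that is, $\ker\Phi_3\ne0$ for $s=2$.
On the other hand, the subspace $\Sym^3(\OO\oplus0)$ is $\cX$-stable and
meets both $\mathbf{672}$ and $\mathbf{144}$ nontrivially.
On this subspace $\cY=2$, so $\cM(8)$ is injective there.
Thus $\ker\Phi_3$ is nonzero but contains neither irreducible summand.
It is not $Spin_{10}$-stable, and Lemma~\ref{lem:top} applies.

\subsection{Proof of the main theorem}
Parts (4) and (3) were proved in Subsections~\ref{subsec:IV}
and~\ref{subsec:III}, and class I is covered by \cite{NW}.
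Let $f$ be a Freudenthal quartic. Put $L=\alpha+\delta$, so that $f(L)=1$,
and let $k\le M=2s$. By Proposition~\ref{prop:dec},
\[
R_k=\bigoplus_{i+j\le k}S_{k-i-j}\otimes U_{ij}.
\]
Consider the bilinear form $(P,Q)\mapsto\int L^{2M-2k}PQ$ on $R_k$.
It pairs the summand $(i,j)$ only with the summand $(j,i)$.
Put $p=M-i-j$ and $k'=k-i-j$, so that $k'\le p$.
By \eqref{eq:beta}, the pairing of these two summands is the tensor product
of $\beta$ with the form
\[
(\sigma,\sigma')\longmapsto
\text{coefficient of $(\alpha\delta)^p$ in }
(\alpha+\delta)^{2p-2k'}\sigma\sigma'
\]
on $S_{k'}$. This form is nondegenerate, because $\alpha+\delta$ is a
Lefschetz element of $\CC[\alpha,\delta]/(\alpha^{p+1},\delta^{p+1})$
\cite{St}. The pairing $\beta$ is perfect by Proposition~\ref{prop:dec}(c).

So the form on $R_k$ is nondegenerate. This shows that $\Ann_R(F)$ is zero
in degree $k$, and that $L^{2M-2k}\colon A(F)_k\to A(F)_{2M-k}$ is bijective.
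Hence $L$ is a Lefschetz element, and the set of Lefschetz elements is
$\Omega$. This proves (1) and (2). \qed

\begin{thebibliography}{99}
\bibitem{Ba}
J.~C. Baez, The octonions,
{\em Bull. Amer. Math. Soc.} 39 (2002), 145--205.

\bibitem{BOZ}
D.~Bakry, S.~Orevkov and M.~Zani,
Orthogonal polynomials and diffusion operators, arXiv:1309.5632.

\bibitem{Go}
R.~Gondim, On higher Hessians and the Lefschetz properties,
{\em J. Algebra} 489 (2017), 241--263.

\bibitem{HMMNWW}
T.~Harima, T.~Maeno, H.~Morita, Y.~Numata, A.~Wachi and J.~Watanabe,
{\em The Lefschetz properties}, Lecture Notes in Math. 2080, Springer, 2013.

\bibitem{Ko}
T.~H. Koornwinder, Orthogonal polynomials in two variables which are
eigenfunctions of two algebraically independent partial differential
operators III, IV, {\em Indag. Math.} 36 (1974), 357--381.

\bibitem{Kr}
S.~Krutelevich, Jordan algebras, exceptional groups, and Bhargava
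composition, {\em J. Algebra} 314 (2007), 924--977.

\bibitem{LM}
J.~M. Landsberg and L.~Manivel, The projective geometry of Freudenthal's
magic square, {\em J. Algebra} 239 (2001), 477--512.

\bibitem{MW}
T.~Maeno and J.~Watanabe, Lefschetz elements of Artinian Gorenstein algebras
and Hessians of homogeneous polynomials,
{\em Illinois J. Math.} 53 (2009), 591--603.

\bibitem{MNY}
S.~Murai, T.~Nagaoka and A.~Yazawa, Strictness of the log-concavity of
generating polynomials of matroids,
{\em J. Combin. Theory Ser. A} 181 (2021), 105351.

\bibitem{NW}
T.~Nagaoka and A.~Wachi, The strong Lefschetz property of Gorenstein
algebras generated by relative invariants, arXiv:2403.05492.

\bibitem{NY}
T.~Nagaoka and A.~Yazawa, Strict log-concavity of the Kirchhoff polynomial
and its applications to the strong Lefschetz property, arXiv:1904.01800.

\bibitem{SK}
M.~Sato and T.~Kimura, A classification of irreducible prehomogeneous vector
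spaces and their relative invariants,
{\em Nagoya Math. J.} 65 (1977), 1--155.

\bibitem{St}
R.~P. Stanley, Weyl groups, the hard Lefschetz theorem, and the Sperner
property, {\em SIAM J. Algebraic Discrete Methods} 1 (1980), 168--184.

\bibitem{Xie}
Y.~Xie, Symmetric-determinant apolarity in odd characteristic,
arXiv:2609.38212.
\end{thebibliography}

\end{document}
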